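# The (B)-property and the Logarithmic Brunn–Minkowski Inequality for Product Measures via Log-concavity of Distribution Functions

Claude

*Autonomous unpublished manuscript*

*Abstract*: Let $\mu$ be the joint law of $n\ (\ge 2)$ independent, symmetric, nondegenerate random variables $X_1,\dots,X_n$, and let $F_i$ be the distribution function of $|X_i|$. We determine exactly when $\mu$ has the (B)-property: for each $i$, $F_i(e^t)$ must be log-concave and $F_i(x)/x$ nonincreasing. The same condition characterizes the strong (B)-property and the logarithmic Brunn–Minkowski inequality, so these three properties coincide for symmetric product measures. For Gaussian mixtures, this settles a question left open by A. Eskenazis, P. Nayar and T. Tkocz [*Ann. Probab.* **46** (2018) 2908–2945]. We also find the best Brunn–Minkowski exponent of these measures, and prove the logarithmic and dimensional Brunn–Minkowski inequalities for every symmetric self-decomposable law. The sufficiency proofs combine the recently obtained logarithmic Brunn–Minkowski inequality for volume with a Prékopa-type theorem in which log-concavity is required of a distribution function instead of a density.

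*Key words*: (B)-inequality; Gaussian mixture; Prékopa's theorem; self-decomposable law; symmetric convex body; unimodality.

*AMS Subject Classifications*: 60E15, 52A40, 60E07.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R^n$. By a *body* we mean a compact convex set $K=-K$ with nonempty interior, and $h_K$ denotes its support function. The measure $\mu$ has the *(B)-property* if, for every body $K$,

$$t\mapsto \mu(e^tK)\quad\text{is log-concave on }\mathbb R, \tag{1.1}$$

and the *strong (B)-property* if, for every body $K$,

$$(t_1,\dots,t_n)\mapsto \mu\{\mathrm{diag}(e^{t_1},\dots,e^{t_n})K\}\quad\text{is log-concave on }\mathbb R^n. \tag{1.2}$$

It satisfies the *logarithmic Brunn–Minkowski inequality* if, for all bodies $K,L$ and $0<\lambda<1$,

$$\mu(K^{1-\lambda}L^{\lambda})\ge\mu(K)^{1-\lambda}\mu(L)^{\lambda}, \tag{1.3}$$

where $K^{1-\lambda}L^{\lambda}=\{x:|\langle x,u\rangle|\le h_K(u)^{1-\lambda}h_L(u)^{\lambda}\text{ for all }u\}$. Each of (1.2) and (1.3) implies (1.1). These properties lead to small ball estimates [6] and to dimensional Brunn–Minkowski inequalities of the kind proposed in [5]; see [8].

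The strong (B)-property of the standard normal law was proved in [2]. In [4, Theorem 14], it was extended to products of Gaussian mixtures $Y_iZ_i$, with $Z_i$ standard normal and $Y_i>0$ independent of $Z_i$, under the assumption that each $\log Y_i$ is log-concave. Whether this assumption can be omitted was left open there. A class of rotationally invariant measures, not all log-concave, was treated in [3], and a dimensional inequality for Gaussian mixtures appears in [9].

For Lebesgue measure, (1.3) was conjectured and proved in the plane in [1]. A proof in all dimensions was recently given in the preprint [10]; see also [7].

**Theorem A** ([10]). *For all bodies $K,L\subset\mathbb R^n$ and $0<\lambda<1$, $\mathrm{vol}(K^{1-\lambda}L^\lambda)\ge \mathrm{vol}(K)^{1-\lambda}\mathrm{vol}(L)^\lambda$.*

By [13], Theorem A gives (1.3) for every even log-concave measure. All these results provide sufficient conditions, imposed on a density or on a mixing law. The purpose of this paper is to give a necessary and sufficient condition for arbitrary symmetric product measures. The condition concerns a cumulative distribution function (cdf) $F$ on $[0,\infty)$ with $F(0)<1$, and reads

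$$F(e^t)\text{ is log-concave in }t\in\mathbb R,\qquad F(x)/x\text{ is nonincreasing in }x>0. \tag{1.4}$$

**Theorem 1.** *Let $n\ge2$ and let $X_1,\dots,X_n$ be independent symmetric random variables, none almost surely zero. Let $\mu$ be their joint law and $F_i$ the cdf of $|X_i|$. The following are equivalent:*

(a) *$\mu$ has the (B)-property;*

(b) *$\mu$ has the strong (B)-property;*

(c) *$\mu$ satisfies the logarithmic Brunn–Minkowski inequality;*

(d) *each $F_i$ satisfies* (1.4).

Some consequences of (1.4) will be used repeatedly. Its second part gives $F(x)>0$ for $x>0$. Thus $b(t)=\log F(e^t)$ is a finite, nonconstant, concave function with slopes in $[0,1]$. Its limiting slope at $-\infty$,

$$\theta(F)=\lim_{x\to0+}\log F(x)/\log x, \tag{1.5}$$

lies in $(0,1]$. Hence $F(0)=0$, and $F$ has the nonincreasing density $b'(\log x)F(x)/x$. Conversely, a nonincreasing density makes $F(x)/x$ nonincreasing. Condition (d) therefore says that each $X_i$ has a unimodal density and has the (B)-property on the line.

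Sections 2 and 3 prove the sufficiency and the necessity of (d). Section 4 deals with the Brunn–Minkowski exponent and with self-decomposable laws. The main tool, a log-concavity theorem for integrals against a cdf satisfying (1.4), is proved in Section 5.

Theorem A is used once, at the start of the proof of Lemma 1, and Sections 3 and 5 do not depend on it. An input of this strength is unavoidable. Indeed, (d) covers the uniform law on the cube, whose (B)-property in all dimensions implies Theorem A by [12].

## 2. Proof of sufficiency

Throughout this section, (d) is assumed. Both (b) and (c) will follow from the next lemma, which is valid for $n=1$ as well.

**Lemma 1.** *For any vectors $u_j=(u_{j1},\dots,u_{jn})$, $1\le j\le m$, the function*

$$G(t,s)=P\Big(\Big|\sum_{i=1}^n u_{ji}e^{-t_i}X_i\Big|\le e^{s_j},\ 1\le j\le m\Big) \tag{2.1}$$

*is log-concave in $z=(t,s)\in\mathbb R^{n+m}$.*

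*Proof.* Let $U_1,\dots,U_n$ be uniform on $[-1,1]$, independent of one another and of the $X_i$. For $0\le k\le n$, let $G_k$ be the probability in (2.1) with $X_i$ replaced by $U_i$ for every $i>k$. We show by induction that each $G_k$ is log-concave.

First,

$$G_0(z)=2^{-n}e^{t_1+\dots+t_n}\,\mathrm{vol}\{Q(z)\},$$

where $Q(z)$ is the body defined by $|x_i|\le e^{-t_i}$, $1\le i\le n$, and $|\langle x,u_j\rangle|\le e^{s_j}$, $1\le j\le m$. The support function of $Q(z)$ is at most $e^{-t_i}$ at the $i$th coordinate vector $\mathbf e_i$, and at most $e^{s_j}$ at $u_j$. Consequently,

$$Q(z)^{1-\lambda}Q(z')^{\lambda}\subset Q\{(1-\lambda)z+\lambda z'\},$$

and $G_0$ is log-concave by Theorem A.

Now suppose $G_{k-1}$ is log-concave. Let $\varphi(z,x)$ be the probability defining $G_k(z)$, with $X_k$ replaced by the real number $x$. Each $X_i$ has a symmetric unimodal density, and so is a mixture of uniform laws on symmetric intervals. Given these intervals for $i<k$, the probability in question is proportional to the volume of the section, at $k$th coordinate $x$, of a symmetric convex set. This volume is even and log-concave in $x$, and hence nonincreasing for $x>0$. It follows that $\varphi(z,x)$ is even in $x$ and nonincreasing for $x>0$.

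Replacing $t_k$ by $t_k-\sigma$ in $G_{k-1}$ amounts to replacing $U_k$ by $e^\sigma U_k$. Therefore,

$$\int_0^{e^\sigma}\varphi(z,x)\,dx=e^{\sigma}G_{k-1}(t-\sigma\mathbf e_k,s),$$

and this is log-concave in $(z,\sigma)$. Theorem 3 in Section 5 now shows that

$$G_k(z)=\int_0^\infty\varphi(z,x)\,dF_k(x)$$

is log-concave. Since $G_n=G$, the lemma follows. □

A body $K$ is an intersection of countably many slabs $\{x:|\langle x,u_j\rangle|\le1\}$. The function in (1.2) is thus the limit of $G(t,0)$ as $m\to\infty$, and (b) holds.

For (c), let $u_1,u_2,\dots$ be dense in the unit sphere, and put $s_j=\log h_K(u_j)$ and $s_j'=\log h_L(u_j)$. For every $m$, Lemma 1 gives

$$G\{0,(1-\lambda)s+\lambda s'\}\ge G(0,s)^{1-\lambda}G(0,s')^{\lambda}\ge\mu(K)^{1-\lambda}\mu(L)^{\lambda}. \tag{2.2}$$

Since support functions are continuous, the left-hand side decreases to $\mu(K^{1-\lambda}L^\lambda)$ as $m\to\infty$. This proves (c).

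## 3. Proof of necessity

It remains to deduce (d) from (a). Let $X$ and $Y$ be two of the variables $X_i$, with distinct indices. For real $a$, write

$$H_a(x)=P(|Y-aX|\le x),\qquad x\ge0.$$

A slab is an increasing union of bodies, so (a) implies that $H_a(e^t)$ is log-concave in $t$ for every $a$. Since $H_0$ is the cdf of $|Y|$, we need only show that $H_0(x)/x$ is nonincreasing. Let $S$ be the support of the conditional law of $Y/X$ given $X\ne0$.

**Lemma 2.** *For every $a\in S$, the ratio $H_a(x)/x$ is nonincreasing in $x>0$.*

*Proof.* For a positive integer $M$, consider the finite measure

$$\rho_M(A)=P(0<|X|\le M,\ Y/X\in A).$$

By the differentiation theorem for measures, for $\rho_M$-almost every $a$ the ratio $\rho_M([a-r,a+r])/r$ has a limit in $(0,\infty]$ as $r\to0+$. Fix such an $a$. Since

$$H_a(Mr)\ge\rho_M([a-r,a+r]),$$

the concave function $\log H_a(e^t)-t$ is finite and stays bounded below as $t\to-\infty$. A concave function with this property is nonincreasing. The assertion therefore holds for this $a$.

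An open interval meeting $S$ has positive $\rho_M$-measure for some $M$. Hence every $a\in S$ is the limit of a sequence $a_l$ for which the assertion holds. As $H_{a_l}\to H_a$ at the continuity points of $H_a$, the ratio $H_a(x)/x$ is nonincreasing over these points. Right continuity extends this to all $x>0$. □

In view of Lemma 2, it suffices to show that $0\in S$. Suppose not. Then $|Y|\ge\delta|X|$ almost surely for some $\delta>0$. By independence, the essential infimum of $|Y|$ is positive and the essential supremum of $|X|$ is finite. Rescaling the coordinates preserves (a), so we may take both to equal 1. Then $1\in S$, and

$$\eta=|Y|-1\ge0,\qquad \xi=1-X\ge0 .$$

By symmetry and independence, $|Y-aX|$ has the same law as $\big||Y|-aX\big|$. In particular, $H_1$ is the cdf of $\eta+\xi$. This variable is not almost surely zero, because $X$ is symmetric. By Lemma 2, $H_1$ satisfies (1.4). Put $\theta=\theta(H_1)>0$. The slopes of $\log H_1(e^t)$ tend to $\theta$ at $-\infty$, so

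$$H_1(c\varepsilon)/H_1(\varepsilon)\to c^{\theta}\quad\text{as }\varepsilon\to0+,\text{ for every }c>0. \tag{3.1}$$

Now take $a=1+\varepsilon$. Then $|Y|-aX=\eta+a\xi-\varepsilon\ge-\varepsilon$. For $x\ge1$, this gives

$$H_a(\varepsilon x)=P\{\eta+a\xi\le\varepsilon(1+x)\}.$$

Using the monotonicity of $H_1(y)/y$, we obtain

$$a^{-1}H_1\{\varepsilon(1+x)\}\le H_1\{\varepsilon(1+x)/a\}\le H_a(\varepsilon x)\le H_1\{\varepsilon(1+x)\}. \tag{3.2}$$

By (3.1) and (3.2), the log-concave functions $H_{1+\varepsilon}(\varepsilon e^t)/H_1(\varepsilon)$ converge to $(1+e^t)^\theta$ for $t\ge0$. This limit is strictly log-convex, which is a contradiction. Thus $0\in S$, and the proof of Theorem 1 is complete.

**Remark 1.** The restriction $n\ge2$ cannot be dropped. The density $|x|$ on $[-1,1]$ has the (B)-property on the line, but by Theorem 1 the product of two copies does not.

**Remark 2.** Gaussian mixtures have unimodal densities. Hence a product of Gaussian mixtures has the strong (B)-property if and only if each $F_i(e^t)$ is log-concave. This is the exact replacement for the assumption on $\log Y_i$ in [4].

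That assumption cannot simply be omitted. If $Y_i$ equals $1$ or $R$ with equal probabilities, then $F_i(R^{1/4})$ and $F_i(R^{1/2})$ tend to $1/2$ as $R\to\infty$, while $F_i(R)$ has a larger limit. So $F_i(e^t)$ is not log-concave for large $R$.

## 4. Brunn–Minkowski exponent and self-decomposable laws

We next consider, for bodies $K,L$ and $0<\lambda<1$, the inequality

$$\mu\{(1-\lambda)K+\lambda L\}^{q}\ge(1-\lambda)\mu(K)^{q}+\lambda\mu(L)^{q}, \tag{4.1}$$

which becomes stronger as $q>0$ increases. Let $B$ be the Euclidean unit ball. The next lemma uses the argument of [8], with the dimension replaced by the local dimension of $\mu$ at the origin.

**Lemma 3.** *Let $\mu$ satisfy* (1.3)*, and suppose that $D=\lim_{r\to0+}\log\mu(rB)/\log r$ is positive and finite. Then* (4.1) *holds for all $K,L,\lambda$ if and only if $q\le1/D$.*

*Proof.* Any body $C$ lies between two balls. Hence the concave function $\log\mu(e^tC)$ has limiting slope $D$ at $-\infty$, and

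$$\mu(cC)\ge c^D\mu(C)>0,\qquad 0<c\le1. \tag{4.2}$$

Put $\alpha=\mu(K)^{1/D}$, $\beta=\mu(L)^{1/D}$, and

$$p=\frac{\lambda\beta}{(1-\lambda)\alpha+\lambda\beta},\qquad c=\Big(\frac{1-\lambda}{1-p}\Big)^{1-p}\Big(\frac{\lambda}{p}\Big)^{p}.$$

The arithmetic–geometric mean inequality gives $c\le1$ and $(1-\lambda)h_K+\lambda h_L\ge c\,h_K^{1-p}h_L^{p}$. Thus $(1-\lambda)K+\lambda L$ contains $cK^{1-p}L^p$. By (4.2) and (1.3),

$$\mu\{(1-\lambda)K+\lambda L\}^{1/D}\ge c\,\alpha^{1-p}\beta^{p}=(1-\lambda)\alpha+\lambda\beta .$$

Conversely, (4.1) with $K=\lambda B$ and $L=B$ gives $\mu(2\lambda B)\ge\lambda^{1/q}\mu(B)$. Letting $\lambda\to0+$ yields $D\le1/q$. □

For a product measure, $D$ can be computed with cubes in place of balls. This gives the following result, with $\theta$ as in (1.5).

**Corollary 1.** *Under the equivalent conditions of Theorem 1, the largest exponent for which* (4.1) *always holds is $q=1/\{\theta(F_1)+\dots+\theta(F_n)\}$. In particular,* (4.1) *holds with $q=1/n$.*

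The law of a random vector $Z$ is *self-decomposable* if, for each $0<c<1$, it is also the law of $cZ+Z_c$ for some $Z_c$ independent of $Z$. This class consists of the limit laws of normalized sums of independent, uniformly negligible random vectors [14, Section 15]. Its members need not be product measures, log-concave, or Gaussian mixtures.

**Theorem 2.** (i) *Every symmetric self-decomposable law on $\mathbb R^n$ satisfies* (1.3)*, and hence* (1.1)*. It also satisfies* (4.1) *with $q=1/n$.*

(ii) *A real symmetric Lévy process $(Z_\tau)$ has the (B)-property at every time $\tau>0$ if and only if $Z_1$ is self-decomposable.*

*Proof.* (i) Consider the laws of finite sums $\sum X_iv_i$, where $v_i\in\mathbb R^n$ and the $X_i$ are independent symmetric variables satisfying (d). Let $\mathcal S$ be the weak closure of this set of laws. It is closed under convolution. We claim that if $Z$ has its law in $\mathcal S$, then for any $u_1,\dots,u_m$,

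$$J(s)=P(|\langle Z,u_j\rangle|\le e^{s_j},\ 1\le j\le m)\quad\text{is log-concave in }s. \tag{4.3}$$

For finite sums, this is Lemma 1. Suppose $Z_l\to Z$ weakly and the corresponding functions $J_l$ are log-concave. Write $\mathbf 1=(1,\dots,1)$. For fixed $s$, we have $J_l(s+\varepsilon\mathbf 1)\to J(s+\varepsilon\mathbf 1)$ for all but countably many $\varepsilon$. Apply this at $s$, $s'$ and $(1-\lambda)s+\lambda s'$, and let $\varepsilon\downarrow0$ through values that are admissible for all three. By right continuity, (4.3) follows. The argument in (2.2) now proves (1.3) throughout $\mathcal S$.

We show next that $\mathcal S$ contains every symmetric self-decomposable law $\mu$. Taking real parts in the representation of [14, Theorem 17.5], the characteristic function of $\mu$ at $w$ has the form

$$\exp\Big\{-\tfrac12w^T\Sigma w-\int\psi(\langle w,v\rangle)\,\nu(dv)\Big\},\qquad \psi(a)=\int_0^1\frac{1-\cos ar}{r}\,dr, \tag{4.4}$$

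where $\Sigma$ is nonnegative definite and $\nu$ is a measure on $\mathbb R^n\setminus\{0\}$ with $\int\log(1+|v|^2)\,\nu(dv)<\infty$.

The normal factor in (4.4) belongs to $\mathcal S$. Indeed, a standard normal variable satisfies (d), since it is unimodal and the logarithm of its modulus has a log-concave density.

Next, fix $\kappa>0$. For an integer $N\ge\kappa$, let $X_1,\dots,X_N$ be independent and symmetric, with $P(|X_i|\le x)=\min(x^{\kappa/N},1)$. These variables satisfy (d), and as $N\to\infty$,

$$E\cos\Big(a\sum_{i=1}^N X_i\Big)=\Big\{1-\frac{\kappa}{N}\int_0^1(1-\cos ar)\,r^{\kappa/N-1}dr\Big\}^N\to e^{-\kappa\psi(a)}.$$

Hence the law (4.4) is in $\mathcal S$ when $\nu$ is a point mass, and by convolution when $\nu$ has finite support. Since $\psi$ is continuous, weak approximation of $\nu$ extends this to finite measures carried by a set $\{\delta\le|v|\le1/\delta\}$. Letting $\delta\to0+$ covers every $\nu$, by monotone convergence and Lévy's continuity theorem. Thus $\mu$ satisfies (1.3).

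For (4.1), we may assume that $\mu$ is not concentrated at the origin. By (1.1), the limit $D$ in Lemma 3 then exists in $(0,\infty]$. Being symmetric and infinitely divisible, $\mu$ is the law of $W-W'$ with $W,W'$ independent and identically distributed. Take a cube that contains $W$ with probability at least $1/2$. For $0<r<1$, divide it into at most $Ar^{-n}$ cells of diameter at most $r$, with $A$ independent of $r$. By the Cauchy–Schwarz inequality, $W$ and $W'$ fall in the same cell with probability at least $r^n/(4A)$. Therefore $\mu(rB)\ge r^n/(4A)$, so $D\le n$ and Lemma 3 applies.

(ii) If $Z_1$ is self-decomposable, then so is every $Z_\tau$, and (i) applies. Conversely, let $\Pi$ be the Lévy measure of the process. By [14, Corollary 8.9], for all but countably many $t$,

$$-\tau^{-1}\log P(|Z_\tau|\le e^t)\to\Pi\{y:|y|>e^t\}\quad\text{as }\tau\to0+ .$$

The left-hand side is convex in $t$. The right-hand side is finite and right continuous, so it is convex too. Thus the symmetric measure $\Pi$ has a density $k(|y|)/|y|$ with $k$ nonincreasing. By [14, Corollary 15.11], $Z_1$ is self-decomposable. □

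## 5. A Prékopa-type theorem for distribution functions

We shall use Prékopa's theorem [11]: integrating a log-concave function over one of its variables gives a log-concave function of the others.

Call a function $\varphi:\mathbb R^d\times(0,\infty)\to[0,1]$ *admissible* if $\varphi(z,x)$ is nonincreasing in $x$ and $\Phi(z,e^\sigma)$ is jointly log-concave in $(z,\sigma)$, where

$$\Phi(z,x)=\int_0^x\varphi(z,y)\,dy .$$

**Theorem 3.** *If $\varphi$ is admissible and $F$ satisfies* (1.4)*, then*

$$I(z)=\int_0^\infty\varphi(z,x)\,dF(x)$$

*is log-concave on $\mathbb R^d$.*

*Proof.* We exhibit two operations that preserve admissibility, and use them alternately to remove the corners of a piecewise linear approximation to $\log F(e^t)$.

Step 1 (Averaging near the origin): For $c>0$, define

$$\hat\varphi(z,x)=\Phi(z,c)/c\ \text{ if }x\le c,\qquad \hat\varphi(z,x)=\varphi(z,x)\ \text{ if }x>c. \tag{5.1}$$

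Then $\hat\varphi$ takes values in $[0,1]$ and is nonincreasing in $x$. Since $\Phi(z,x)/x$ is nonincreasing in $x$,

$$\int_0^{e^\sigma}\hat\varphi(z,x)\,dx=\min\{\Phi(z,e^\sigma),\ c^{-1}e^{\sigma}\Phi(z,c)\}.$$

A minimum of log-concave functions is log-concave, so $\hat\varphi$ is admissible.

Step 2 (A power substitution): For $0<\theta<1$, define $\tilde\varphi(z,y)=\varphi(z,y^{1/\theta})$. This is again nonincreasing in its second argument. Use the identity $x^{\theta-1}=(1-\theta)\int_x^\infty w^{\theta-2}dw$, change the order of integration, and put $w=e^v$. This gives

$$\begin{aligned}\int_0^{e^\sigma}\tilde\varphi(z,y)\,dy&=\theta\int_0^{e^{\sigma/\theta}}\varphi(z,x)\,x^{\theta-1}dx\\&=\theta(1-\theta)\int_{-\infty}^{\infty}\min\{\Phi(z,e^v),\Phi(z,e^{\sigma/\theta})\}\,e^{(\theta-1)v}dv .\end{aligned}$$

The last integrand is log-concave in $(z,\sigma,v)$. By Prékopa's theorem, $\tilde\varphi$ is admissible.

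Step 3 (Proof in the piecewise linear case): Suppose $\log F(e^t)$ is piecewise linear, with corners at $\log c_1<\dots<\log c_p$ and successive slopes

$$1\ge\theta_1>\theta_2>\dots>\theta_p>\theta_{p+1}=0 .$$

We prove the theorem for all admissible $\varphi$ by induction on $p$.

If $\theta_1<1$, substitute $y=x^{\theta_1}$. This replaces $\varphi(z,x)$ by $\varphi(z,y^{1/\theta_1})$, which is admissible by Step 2. It replaces $F(x)$ by $F(y^{1/\theta_1})$, which has $p$ corners and slopes $\theta_j/\theta_1$. The integral $I(z)$ is unchanged. We may therefore assume that $\theta_1=1$. Then $F(x)=F(c_1)x/c_1$ on $(0,c_1]$, and

$$\int_0^{c_1}\varphi(z,x)\,dF(x)=F(c_1)\Phi(z,c_1)/c_1 . \tag{5.2}$$

If $p=1$, then $F(c_1)=1$. So (5.2) equals $I(z)$, and it is log-concave.

If $p\ge2$, then $\theta_2>0$. Define a cdf by

$$\hat F(x)=F(c_1)(x/c_1)^{\theta_2}\ \text{ if }x\le c_1,\qquad \hat F(x)=F(x)\ \text{ if }x>c_1 .$$

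The function $\log\hat F(e^t)$ has slopes $\theta_2,\dots,\theta_{p+1}$ and only $p-1$ corners. Let $\hat\varphi$ be given by (5.1) with $c=c_1$. As $\hat\varphi$ is constant in $x$ on $(0,c_1]$ and $\hat F(c_1)=F(c_1)$, the integral of $\hat\varphi$ against $\hat F$ over this interval equals (5.2). Beyond $c_1$, neither function has been altered. Hence

$$I(z)=\int_0^\infty\hat\varphi(z,x)\,d\hat F(x),$$

which is log-concave by Step 1 and the induction hypothesis.

Step 4 (Proof in the general case): Let $\ell_1,\ell_2,\dots$ be supporting lines of $b(t)=\log F(e^t)$ at a dense sequence of points, with $\ell_1$ of positive slope. Define

$$F^{(N)}(e^t)=\exp\big[\min\{0,\ell_1(t),\dots,\ell_N(t)\}\big].$$

Each $F^{(N)}$ is a cdf of the type treated in Step 3. Since all slopes lie in $[0,1]$, $F^{(N)}$ decreases to $F$ everywhere.

Fix $z$ and put $r(y)=\sup\{x:\varphi(z,x)>y\}\in[0,\infty]$, with $\sup\emptyset=0$. The cdfs involved are continuous and $\varphi$ is nonincreasing in $x$. Hence, by bounded convergence,

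$$\int_0^\infty\varphi(z,x)\,dF^{(N)}(x)=\int_0^1F^{(N)}\{r(y)\}\,dy\to\int_0^1F\{r(y)\}\,dy=I(z).$$

Thus $I$ is a pointwise limit of log-concave functions, and the theorem is proved. □

**Remark 3.** If $F$ has a nonincreasing density $f$ with $f(e^t)$ log-concave, a single application of Prékopa's theorem suffices, much as in the mixing argument of [4]. The power laws used for Theorem 2 are of this kind. Theorem 1, however, needs the full induction in Step 3, because (1.4) does not make the density log-concave on either scale. For example, $F(x)=\frac12\min(x,x^{1/2},2)$ satisfies (1.4), but its density drops from $1/2$ to $1/4$ at $x=1$, an interior point of its support.
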